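# Global solutions of the compressible Poisson–Nernst–Planck–Navier–Stokes system with degenerate viscosity and no cold pressure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bresch, Kazakova and Tonnelier obtained global entropy weak solutions of this system when the pressure behaves like $-\rho^{-4k}$, $k\ge1$, near vacuum. We construct global solutions with no singular pressure, in particular for $p=a\rho^\gamma$, $\gamma\ge1$, with initial vacuum and any number of species. The ion equations hold in renormalized form, up to a defect measure controlled by the loss of entropy, and these solutions satisfy weak–strong uniqueness. The defect vanishes for every $k>0$, and even for some pressures that are bounded near vacuum. For $k\ge3/4$ in three dimensions and $k\ge1/4$ in two, all equations hold in distributions. An example shows that limits of smooth solutions can have a nonzero defect.

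## 1. Introduction and results

### 1.1 The problem and known results

Let $\Omega=(\mathbb R/\mathbb Z)^d$ with $d\in\{2,3\}$, let $T>0$ be arbitrary, and let $Q=(0,T)\times\Omega$. We study

$$\partial_t\rho+\operatorname{div}(\rho u)=0,\tag{1a}$$
$$\partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)+\nabla p(\rho)+F=\nu\operatorname{div}(\rho\,\mathbb Du),\tag{1b}$$
$$\partial_tc_i+\operatorname{div}(c_iu)=A_i\operatorname{div}F_i,\qquad i=1,\dots,N,\tag{1c}$$
$$-\varepsilon\Delta\psi=q:=\sum_i z_ic_i,\qquad \int\psi=0.\tag{1d}$$

Here $F_i=\nabla c_i+z_ic_i\nabla\psi$ and $F=\sum_iF_i$, with constants $\nu,\varepsilon,A_i>0$ and $z_i\in\mathbb R$. The symmetric and antisymmetric parts of $\nabla u=(\partial_ku_j)_{jk}$ are $\mathbb Du$ and $\mathbb Au$. Unmarked integrals are over $\Omega$, and $L^rX$ means $L^r(0,T;X(\Omega))$.

To my knowledge, the best existence result for (1) is that of Bresch, Kazakova and Tonnelier [1]. They treat two species of opposite charge, with $\nu=2\mu$ and
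$$p'(s)=a_1s^{-4k-1}\ \ (s\le1),\qquad p'(s)=a_2s^{\gamma-1}\ \ (s>1),\qquad k\ge1,\ \gamma>1.$$
They discovered the entropy $E_2$ below, proved weak stability, and outlined the construction of approximate solutions. The singular, or "cold", pressure is what controls $c_iu$ in their argument.

Marroquin and Wang [2] treat constant viscosities. Without ions, no cold pressure is needed, by Vasseur–Yu [3], Li–Xin [4], Lacroix-Violet–Vasseur [5] and Bresch–Vasseur–Yu [6]. Jüngel and Philipp [7] couple such a fluid to a concentration, but one that is not transported by $u$.

### 1.2 Hypotheses and notion of solution

We assume that $p$ is continuous and piecewise $C^1$ on $(0,\infty)$, with finitely many break points, and that
$$0\le sp'(s)\le C(1+H(s)),\qquad H(s):=\int_1^s(s-r)\frac{p'(r)}r\,dr.\tag{P}$$
This includes $as^\gamma$ for $\gamma\ge1$, and the laws of [1] for every $k>0$. Values at $s=0$ are defined as limits.

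Condition (P) implies $|p|\le C(1+H)$. Indeed, $p(1)-p(2s)\le2H(s)$ for $s\le\frac12$, and $p(s/2)-p(1)\le H(s)$ for $s\ge2$. The remaining dyadic interval is controlled by (P).

Let $h(a|b)=a\ln(a/b)-a+b$, with $h(0|b)=b$ and $h(a|0)=\infty$ for $a>0$. This function is nonnegative, jointly convex and lower semicontinuous. It satisfies
$$a\,\mathbf 1_{\{a>Kb\}}\le \frac{h(a|b)}{\ln K-1}\qquad(K>e).\tag2$$

Put $v=\nu\nabla\rho/\rho$ and $w=u+v$. For nonsmooth fields, define $\nabla u:=(\nabla(\rho u)-u\otimes\nabla\rho)/\rho$. Quotients are set to zero where the denominator vanishes, and $u=0$ on $\{\rho=0\}$. The energy, the entropy of [1], and their dissipations are
$$E_1=\int\Big(\tfrac12\rho|u|^2+H(\rho)+\tfrac\varepsilon2|\nabla\psi|^2+\sum_i h(c_i|1)\Big),$$
$$E_2=\int\Big(\tfrac12\rho|w|^2+H(\rho)+\tfrac\varepsilon2|\nabla\psi|^2+\sum_i h(c_i|1)+\sum_i\tfrac\nu{A_i}h(c_i|\rho)\Big),$$
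$$D_1=\int\Big(\nu\rho|\mathbb Du|^2+\sum_iA_i\frac{|F_i|^2}{c_i}\Big),$$
$$D_2=\int\Big(\nu\rho|\mathbb Au|^2+\sum_iA_i\frac{|F_i|^2}{c_i}+\nu\frac{p'(\rho)}\rho|\nabla\rho|^2+4\nu\sum_i|\nabla\sqrt{c_i}|^2+\nu\varepsilon|\Delta\psi|^2\Big).$$

Initial data $(\rho_0,u_0,c_{i,0})$ are *admissible* if $\rho_0,c_{i,0}\ge0$ have positive mass, $\sqrt{\rho_0}\in H^1$, $\int\sum_i z_ic_{i,0}=0$, and the initial values $E_1^0,E_2^0$ are finite. Vacuum is allowed whenever $p(0)$ is finite.

**Definition.** An *entropy solution* consists of $\rho,c_i\ge0$, $u$ and $\psi$ with
$$\rho\in C([0,T];L^1),\quad\sqrt\rho\in L^\infty H^1,\quad\rho u\in L^2W^{1,1},\quad\sqrt{c_i}\in L^2H^1,\quad\psi\in L^2H^2,$$
satisfying the following three conditions.

**(i)** For a.e. $t$, we have $\int c_i(t)=\int c_{i,0}$ and $E_j(t)+\int_0^tD_j\le E_j^0$ for $j=1,2$. We denote the total gap in these inequalities by
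$$G(t)=\sum_{j=1}^2\Big(E_j^0-E_j(t)-\int_0^tD_j\Big)\ge0.$$

**(ii)** Equations (1a) and (1b) hold in distributions, with their initial data, and (1d) holds a.e.

**(iii)** For each $i$ and each $B\in C_c^\infty((0,\infty)\times[0,\infty))$, the function $B=B(\rho,c_i)$ satisfies
$$\partial_tB+\operatorname{div}(Bu)+(\rho B_\rho+c_iB_c-B)\operatorname{div}u=A_i\operatorname{div}(B_cF_i)-A_i\nabla B_c\cdot F_i+R_{B,i}\tag3$$
in distributions, with initial value $B(\rho_0,c_{i,0})$. Here $R_{B,i}$ is a finite measure on $[0,T)\times\Omega$, and for every $\theta>0$ there is $C_{B,\theta}$ such that
$$|R_{B,i}|([0,t)\times\Omega)\le\theta\,G(t)+C_{B,\theta}\int_0^tG\qquad\text{for a.e. }t.\tag4$$

The solution is *defect-free* if all $R_{B,i}$ vanish.

Every term is well defined by (i). In particular, (P) and truncation give $\nabla p(\rho)=\sqrt{\rho p'}\,\sqrt{p'/\rho}\,\nabla\rho\in L^2L^1$. Finiteness of $h(c_i|\rho)$ forces $c_i=0$ a.e. on the vacuum, so the value of $u$ there is irrelevant. With $R_{B,i}=0$, equation (3) is formally $B_\rho\times$(1a) $+\,B_c\times$(1c), the usual DiPerna–Lions renormalization.

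### 1.3 New results

**Theorem 1.** *Assume* (P) *and let the data be admissible.*

**(a)** *There exists an entropy solution on $(0,T)$.*

**(b)** *If $\int_0^1\sqrt{p'(s)/s}\,ds=\infty$, the solution constructed is defect-free.*

**(c)** *Suppose $p'(s)\ge a_1s^{-\kappa-1}$ near $0$, with $a_1>0$ and $\kappa\ge d/(4-d)$. Then, in addition, $\rho>0$ a.e., $c_iu\in L^1(Q)$, and* (1c) *holds in distributions with its initial data.*

Since $\kappa=4k$, part (c) contains the theorem of [1]. It extends the range $k\ge1$ to $k\ge3/4$ for $d=3$, and to $k\ge1/4$ for $d=2$. Part (b) covers all $k>0$. It also covers the nonsingular laws $as^\gamma+a'/\ln(e+1/s)$ for arbitrarily small $a'>0$. Part (a) covers the pure $\gamma$-law.

**Theorem 2 (weak–strong uniqueness).** *Assume* (P)*. Let $(\bar\rho,\bar u,\bar c_i,\bar\psi)$ be a smooth solution on $[0,T]\times\Omega$ with $\bar\rho,\bar c_i>0$. Suppose that $p$ is $C^2$, with $p'>0$, near the range of $\bar\rho$. Then every entropy solution with the same data coincides with it.*

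For the pure $\gamma$-law I do not prove that the defect always vanishes, nor that $c_iu\in L^1$. The next result shows that, under (P) alone, the energy and entropy bounds do not make either the distributional or the defect-free formulation weakly closed.

**Proposition 3.** *Let $d=N=3$, $z=(1,1,-1)$ and $A_i=1$, and let $p$ be constant on $(0,1]$. There are smooth solutions of* (1) *with $\rho_n>0$, $1\le c_{i,n}\le4$, $\psi_n=0$ and uniformly bounded $E_1^0+E_2^0$, such that*
$$\rho_n\to1,\qquad\sqrt{\rho_n}u_n\to0,\qquad c_{i,n}\to c_i\qquad\text{in }L^2(Q),$$
*but $\partial_tc_1\ne\Delta c_1$.*

**Methods and credit.** The main step is compactness of $c_i$ without any bound on $c_iu$. Away from vacuum it comes from renormalizing jointly in $(\rho,c_i)$, and on the vacuum it comes from $h(c_i|\rho)$.

The high-order regularization goes back to Bresch–Desjardins [8], and the truncation of the velocity to [3, 5]. Renormalizing twice, and truncating the relative entropy, are ideas of Fischer [9, 10]. The fluid part of the relative entropy follows Bresch–Noble–Vila [11]. The example uses the critical scaling of Cioranescu–Murat [12].

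## 2. Two tools

We use the Aubin–Lions–Simon lemma [13]. Let $X\Subset Y\subset Z$ be Banach spaces.

- A family bounded in $L^2X$, with time derivatives bounded in $L^1Z$, is precompact in $L^2Y$.
- A family bounded in $L^\infty X$, with time derivatives bounded in $L^2Z$, is precompact in $C([0,T];Y)$.

**Lemma 4 (chain rule).** *Let $y=(y_l)\in L^2H^1$ solve $\partial_ty_l=\operatorname{div}g_l+f_l+R_l$ with initial value $y^0\in L^2$. Here $g_l\in L^2(Q)$, $f_l\in L^1(Q)$, and the $R_l$ are finite measures on $[0,T)\times\Omega$. Let $\Phi\in C^2$ have bounded first and second derivatives, and write $\Phi_l=\partial_l\Phi$. Then*
$$\partial_t\Phi(y)=\sum_l\big[\operatorname{div}(\Phi_l(y)g_l)-\nabla(\Phi_l(y))\cdot g_l+\Phi_l(y)f_l\big]+R$$
*with initial value $\Phi(y^0)$, where $|R|\le\sum_l\|\Phi_l\|_\infty|R_l|$.*

*Proof.* For $t<0$, extend $y$ by $y^0$ and the right-hand sides by zero. Mollify in $t$ and $x$ and apply the classical chain rule. Remove the time mollification first, and then the spatial one.

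The terms containing $g_l$ converge because the spatial mollifications of $y$ converge in $L^2H^1$. Those containing $f_l$ converge by dominated convergence. The remaining term is bounded pointwise by the mollification of $\sum_l\|\Phi_l\|_\infty|R_l|$. ∎

## 3. Approximate solutions

**Data.** Let $\rho_0^n=e^{\Delta/n}\rho_0$ and $c_{i,0}^n=e^{\Delta/n}c_{i,0}$. These are smooth and positive, and have the original masses. By Jensen's inequality, smoothing does not increase the integrals of $H(\rho)$, $h(c_i|1)$, $h(c_i|\rho)$, $|\nabla\psi|^2$ or $|\nabla\rho|^2/\rho$. In particular, $\sqrt{\rho_0^n}\to\sqrt{\rho_0}$ in $H^1$.

Choose smooth $u_0^n$ with $\sqrt{\rho_0^n}u_0^n\to\sqrt{\rho_0}u_0$ in $L^2$. The corresponding energies satisfy $\limsup_nE_j^{0,n}\le E_j^0$.

**A barrier for the density.** Choose $\delta=\delta_n>0$ so that $[2\delta,1/\delta]$ contains both the range of $\rho_0^n$ and $[e^{-2n^2},e^{2n^2}]$. On $I=(\delta,2/\delta)$ define
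$$b(s)=\Big(\frac\delta{s-\delta}-1\Big)_++\Big(\frac1{2-\delta s}-1\Big)_+,\qquad\Gamma=b^4,\qquad p_*=s\Gamma'-\Gamma.$$
The function $b$ is convex and vanishes on $[2\delta,1/\delta]$. Differentiation gives, with $C$ independent of $\delta$,
$$p_*'=s\Gamma'',\qquad|(b^2)'|^2\le\Gamma'',\qquad s^2\Gamma''\le C(1+b^6).\tag5$$

**The regularized system.** For $\alpha,\eta>0$ and $J=e^{\alpha\Delta}$, consider
$$\begin{aligned}&\partial_t\rho+\operatorname{div}(\rho u)=\eta\Delta\rho,\\&\partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)+\nabla(p+p_*)(\rho)+F=\nu\operatorname{div}(\rho\,\mathbb Du)+S,\\&\partial_tc_i+\operatorname{div}(c_iu)=A_i\operatorname{div}F_i,\qquad-\varepsilon\Delta\psi=Jq.\end{aligned}\tag6$$
In this system
$$F_i=\nabla c_i+z_ic_i\nabla J\psi,\qquad S=\tfrac\eta2u\Delta\rho-\eta\Delta^4u-\alpha\rho\nabla\Delta^4\rho.$$

**Lemma 5.** *Let $\alpha\le1/n$ and $\alpha\|\Delta^2\rho_0^n\|_2^2\le1/n$. For some $\eta\in(0,\alpha]$, system* (6) *with the $n$-th data has a solution with*
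$$\rho\in L^\infty H^4\cap L^2H^5,\qquad u\in L^\infty L^2\cap L^2H^4,\qquad c_i\in L^2H^2\cap H^1(0,T;L^2).$$
*The density takes values in a compact subset of $I$, and each $c_i$ is bounded above and away from zero. Masses are conserved. With $C$ independent of $n$ and $\alpha$,*
$$E_j(t)+\int_0^tD_j\le E_j^{0,n}+\frac{1+T}n\qquad(j=1,2),\tag7$$
$$\|\eta\Delta\rho/\rho\|_{L^\infty(Q)}\le\alpha,\qquad\|S\|_{L^1H^{-4}}\le C\alpha^{1/10},\qquad\|\nabla p_*(\rho)\|_{L^{20/19}(Q)}\le C.\tag8$$

*Proof.* **Step 1: Galerkin approximation.** Seek $u$ among trigonometric polynomials of degree at most $m$, and apply the corresponding projection $P_m$ to the momentum equation and to $u_0^n$.

For given $u$, the density equation is linear parabolic. The ion system is semilinear parabolic, and $\nabla J\psi$ is bounded in every $C^l$ by the conserved masses. Both therefore have unique positive solutions, smooth in $x$ and depending locally Lipschitz continuously on $u$. For a short time $\rho$ stays in $I$, and the contraction principle solves the projected momentum equation, as in [14].

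Put
$$E_*=\int\big(\Gamma(\rho)+\tfrac\alpha2|\Delta^2\rho|^2\big),\qquad D_*=\int\big(\Gamma''(\rho)|\nabla\rho|^2+\alpha|\nabla\Delta^2\rho|^2\big).$$
The density equation gives, for any sufficiently regular vector field $a$,
$$\langle\partial_t(\rho a)+\operatorname{div}(\rho a\otimes u),a\rangle=\frac d{dt}\int\tfrac12\rho|a|^2+\frac\eta2\int|a|^2\Delta\rho,\tag9$$
$$\langle\nabla(p+p_*)+\alpha\rho\nabla\Delta^4\rho,u\rangle=\frac d{dt}\Big(\int H(\rho)+E_*\Big)+\eta\int H''(\rho)|\nabla\rho|^2+\eta D_*.\tag{10}$$
Testing the ion equations with $\ln c_i+z_iJ\psi$ gives
$$\int F\cdot u=\frac d{dt}\int\Big(\sum_ih(c_i|1)+\tfrac\varepsilon2|\nabla\psi|^2\Big)+\sum_iA_i\int\frac{|F_i|^2}{c_i}.\tag{11}$$
Testing the momentum equation with $u$ therefore yields
$$\frac d{dt}(E_1+E_*)+D_1+\eta D_*+\eta\|\Delta^2u\|_2^2\le0.\tag{12}$$

Thus $\rho$ is bounded in $L^\infty H^4\subset L^\infty C^2$ by a constant $K$ independent of $m$ and $\eta$. If $\rho(t,x_0)$ lies at distance $\sigma$ from $\partial I$, then
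$$1+b(\rho(t,x))\ge\frac{\delta}{\sigma+K|x-x_0|}.$$
Since $\int b(\rho)^4\le C$ and $|x|^{-4}$ is not locally integrable, $\sigma$ is bounded below independently of $m$ and $\eta$. Hence $u$ is bounded in $L^\infty L^2$, and the Galerkin solution extends to $[0,T]$.

**Step 2: $m\to\infty$.** For fixed $\eta$, inequality (12) bounds $u$ in $L^2H^4$, $\rho$ in $L^2H^5$, and $\partial_t\rho$ in $L^2H^3$. The drifts $u-A_iz_i\nabla J\psi$ are bounded in $L^2W^{1,\infty}$. The maximum principle and testing with $-\Delta c_i$ give the asserted bounds on $c_i$.

Next, $\rho u$ is bounded in $L^2H^4$ and $\partial_tP_m(\rho u)$ in $L^2H^{-4}$. Also $(1-P_m)(\rho u)\to0$ in $L^2H^3$. By Aubin–Lions–Simon, a subsequence of $(\rho,u,c_i)$ converges strongly in
$$\big(C(\overline Q)\cap L^2H^4\big)\times L^2H^3\times L^2H^1.$$
The limit solves (6).

For the limit, $u,w,\rho u,\rho w$ belong to $L^2H^4\cap H^1(0,T;H^{-4})$. Hence $u$ and $w$ are admissible test functions, and (9)–(12) remain valid, with $a=u$ or $a=w$.

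**Step 3: the entropy.** Add $\nu$ times the gradient of the density equation to the momentum equation. Since $\nabla\operatorname{div}(\rho u)=\operatorname{div}(\rho\nabla u^T+\nabla\rho\otimes u)$, we get
$$\partial_t(\rho w)+\operatorname{div}(\rho w\otimes u)+\nabla(p+p_*)+F=\nu\operatorname{div}(\rho\,\mathbb Au)+S+\nu\eta\nabla\Delta\rho.\tag{13}$$
We test this with $w$. Besides (9)–(11) and $\mathbb Au:\nabla v=0$, we use
$$\langle\nabla(p+p_*)+\alpha\rho\nabla\Delta^4\rho,v\rangle=\nu\int H''(\rho)|\nabla\rho|^2+\nu D_*,$$
$$\frac d{dt}\int h(c_i|\rho)=-A_i\int F_i\cdot\nabla\ln c_i+\frac{A_i}\nu\int F_i\cdot v-\eta\int c_i\frac{\Delta\rho}\rho,$$
$$\sum_i\int F_i\cdot\frac{\nabla c_i}{c_i}=4\sum_i\|\nabla\sqrt{c_i}\|_2^2+\varepsilon\|\Delta\psi\|_2^2.\tag{14}$$
In the second identity the transport terms cancel because $h$ is homogeneous of degree one. Using also $-\Delta^2u\cdot\Delta^2w\le\frac14|\Delta^2v|^2$, we obtain
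$$\frac d{dt}(E_2+E_*)+D_2+\nu D_*\le\eta\int\Big(\tfrac14|\Delta^2v|^2-\tfrac12\Delta\rho\,v\cdot w+\nu\nabla\Delta\rho\cdot w-\sum_i\frac\nu{A_i}c_i\frac{\Delta\rho}\rho\Big).$$

The $\eta$-independent bounds of Step 1 give $\|\ln\rho\|_{H^5}\le K(1+\|\rho\|_{H^5})$. So the right-hand side is at most $\eta K(1+\|\nabla\Delta^2\rho\|_2^2)$, with $K=K(n,\alpha)$. Choose $\eta\le\alpha$ so small that $\eta K\le\alpha\min(1,\nu/2)$ and $\|\eta\Delta\rho/\rho\|_\infty\le\alpha$. Then (7) follows, together with
$$\sup_tE_*+\int_0^T\big(D_*+\eta\|\Delta^2u\|_2^2\big)\le C.$$

**Step 4: proof of (8).** Since $2\nu\nabla\sqrt\rho=\sqrt\rho(w-u)$, inequality (7) bounds $\rho$ in $L^\infty L^3$. By interpolation,
$$\|\alpha\rho\nabla\Delta^4\rho\|_{L^1H^{-4}}\le C\alpha\|\rho\|_{L^2H^5}\|\rho\|_{L^2H^4}\le C\alpha\|\rho\|_{L^2H^5}^{9/5}\le C\alpha^{1/10}.$$
The other two terms of $S$ are $O(\alpha)$ and $O(\sqrt\eta)$.

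By (5), $b(\rho)^2$ is bounded in $L^\infty L^2\cap L^2H^1\subset L^{10/3}(Q)$, so $\rho\sqrt{\Gamma''}$ is bounded in $L^{20/9}(Q)$. Hence $\nabla p_*=\rho\sqrt{\Gamma''}\cdot\sqrt{\Gamma''}\nabla\rho$ is bounded in $L^{20/19}(Q)$. ∎

## 4. Compactness

**Lemma 6.** *Take any sequence of solutions from Lemma 5, with parameters $(n_k,\alpha_k)$ and $\alpha_k\to0$. Along a subsequence:*

1. *$\rho_k\to\rho$ in $C([0,T];L^1)$ and a.e., $\rho_ku_k\to\rho u$ in $L^1(Q)$, and $u_k\to u$ a.e. on $\{\rho>0\}$. Moreover $\rho u\in L^2W^{1,1}$.*
2. *$c_{i,k}\to c_i$ in $L^2L^{d/(d-1)}$ and a.e. Both $\nabla\psi_k$ and $\nabla J\psi_k$ converge to $\nabla\psi$ in $L^2(Q)$ and a.e.*
3. *The quantities $\nabla\sqrt{\rho_k}$, $\mathbf 1_{\{\rho>0\}}\sqrt{\rho_k}\nabla u_k$, $\nabla\sqrt{c_{i,k}}$, $F_{i,k}/\sqrt{c_{i,k}}$ and $\Delta\psi_k$ converge weakly in $L^2(Q)$ to the corresponding expressions for the limit.*

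*The limit satisfies* (1a) *and* (1d).

*Proof.* **The fluid.** By (7), $\sqrt{\rho_k}$ is bounded in $L^\infty H^1$, $\sqrt{\rho_k}u_k$ in $L^\infty L^2$, and $\sqrt{\rho_k}\nabla u_k$ in $L^2(Q)$. Also $\nabla p(\rho_k)$ and $F_{i,k}$ are bounded in $L^2L^1$. With (8), it follows that:

- $\rho_k$ is bounded in $L^\infty W^{1,3/2}$, and $\partial_t\rho_k$ in $L^\infty W^{-1,3/2}$;
- $\rho_ku_k$ is bounded in $L^2W^{1,1}$, and $\partial_t(\rho_ku_k)$ in $L^1H^{-4}$.

Both sequences therefore converge strongly and a.e. along a subsequence. By Fatou's lemma applied to $|\rho_ku_k|^2/\rho_k$, the limit momentum vanishes on $\{\rho=0\}$. This defines $u$.

Fix an even $\chi_0\in C_c^\infty((-2,2);[0,1])$ equal to $1$ on $[-1,1]$. Put $\beta_M(a)=a\,\chi_0(|a|/M)$ for $a\in\mathbb R^d$. Let $\mathbb T$ be the weak limit of $\sqrt{\rho_k}\nabla u_k$. In the identity
$$\nabla(\rho_k\beta_M(u_k))=\sqrt{\rho_k}\beta_M'(u_k)\,\sqrt{\rho_k}\nabla u_k+2\sqrt{\rho_k}\beta_M(u_k)\otimes\nabla\sqrt{\rho_k},$$
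the factors $\sqrt{\rho_k}\beta_M'(u_k)$ and $\sqrt{\rho_k}\beta_M(u_k)$ converge strongly in $L^2(Q)$. Letting $k\to\infty$ and then $M\to\infty$ gives $\nabla(\rho u)=\sqrt\rho\,\mathbb T+u\otimes\nabla\rho$. Thus $\rho u\in L^2W^{1,1}$, and $\mathbb T=\sqrt\rho\nabla u$ on $\{\rho>0\}$.

**The ions away from vacuum.** We drop the index $i$. For any smooth $Z(\rho,c)$, solutions of (6) satisfy (3) with $B=Z$ and with $\eta Z_\rho\Delta\rho$ in place of the measure.

Take $Z=\chi(\rho)e^{-c}$ with $\chi\in C_c^\infty(0,\infty)$. Along the sequence, $Z$ is bounded in $L^2H^1$. The quantities $Zu$, $(\rho Z_\rho+cZ_c-Z)\operatorname{div}u$, $Z_cF$ and $\eta Z_\rho\Delta\rho$ are bounded in $L^2(Q)$. Finally,
$$\nabla Z_c\cdot F=2\big(\sqrt{\rho c}\,Z_{\rho c}\nabla\sqrt\rho+cZ_{cc}\nabla\sqrt c\big)\cdot F/\sqrt c$$
is bounded in $L^1(Q)$. Hence $\chi(\rho_k)e^{-c_k}$ is precompact in $L^2(Q)$. Using countably many $\chi$, we find that $c_k$ converges a.e. on $\{\rho>0\}$. The limit is finite by Fatou's lemma.

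**The ions on the vacuum.** By (2) and (7),
$$\iint_{\{\rho=0\}}c_k\le K\iint_{\{\rho=0\}}\rho_k+\frac C{\ln K-1}.$$
Letting $k\to\infty$ and then $K\to\infty$ shows that $c_k\to0$ in $L^1(\{\rho=0\})$. So a subsequence converges a.e. in all of $Q$.

**Strong convergence.** By $W^{1,1}\subset L^{d/(d-1)}$, the bound on $\nabla\sqrt{c_k}$, and (2),
$$\|(c_k-K)_+\|_{L^2L^{d/(d-1)}}\le C\sup_t\Big(\int_{\{c_k>K\}}c_k\Big)^{1/2}\le\frac C{\sqrt{\ln K-1}}.$$
Since $\min(c_k,K)$ converges in $L^2(Q)$, we get $c_k\to c$ in $L^2L^{d/(d-1)}\subset L^2H^{-1}$. The potentials therefore converge in $L^2H^1$. The remaining weak limits are identified by these strong convergences. ∎

## 5. Proof of Theorem 1

### 5.1 The momentum equation and the choice of a sequence

For $M\in\mathbb N$, write $\beta=\beta_M$ and $\chi(s)=\chi_0(M^{-2}\ln s)$. For $\phi\in C_c^\infty([0,T)\times\Omega;\mathbb R^d)$, define
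$$\begin{aligned}\mathcal M_M(\phi)={}&\int\big(\rho\chi(\rho)\beta(u)\cdot\phi\big)\big|_{t=0}+\iint_Q\rho\chi(\rho)\beta(u)\cdot(\partial_t\phi+u\cdot\nabla\phi)\\&-\iint_Q\chi(\rho)\Big[\nu\rho\,(\beta'(u)\mathbb Du):\nabla\phi+\phi\cdot\beta'(u)(\nabla p(\rho)+F)\Big],\end{aligned}$$
where the first term is evaluated on the prescribed data.

This expression is continuous under the convergences of Lemma 6 and the convergence of the data. Indeed, $\chi(\rho_k)\beta'(u_k)$, $\rho_k\chi(\rho_k)\beta(u_k)$ and $\rho_k\chi(\rho_k)\beta(u_k)\otimes u_k$ converge boundedly a.e. For the pressure term, replace $p$ by a Lipschitz function $\tilde p$ that equals $p$ near $\operatorname{supp}\chi$ and is constant near $0$ and $\infty$. Then $\nabla\tilde p(\rho_k)\rightharpoonup\nabla\tilde p(\rho)$ in $L^2(Q)$.

**First fix $n$ and let $\alpha\to0$.** Now $\delta\le\rho_k\le2/\delta$, so $u_k$ is bounded in $L^\infty L^2\cap L^2H^1\subset L^{10/3}(Q)$. By Lemma 6 and (8), the limit solves (1b) with $F$ replaced by $F+g$, where $g$ is the weak limit of $\nabla p_*(\rho_k)$ in $L^{20/19}(Q)$. For $M\le n$ we have $\chi(\rho_k)\nabla p_*(\rho_k)=0$, and hence $\chi(\rho)g=0$.

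We may test this equation with $\phi/\rho$, by mollification. That function is bounded, its gradient is in $L^\infty L^2$, and its time derivative is in $L^2L^{3/2}$. On the other side, $\rho u\in L^2L^6$, $\rho u\otimes u\in L^1L^3$, $\rho\mathbb Du\in L^2(Q)$, and the forces are in $L^1(Q)$. We obtain
$$\partial_tu=\nu\operatorname{div}\mathbb Du+\big[(\mathbb Du)v-u\cdot\nabla u-(\nabla p+F+g)/\rho\big],$$
where the bracket is in $L^1(Q)$.

Apply Lemma 4 to $y=(\rho,u)$ and the components of $\rho\chi(\rho)\beta(u)$. For $M\le n$ this gives
$$\mathcal M_M(\phi)=\iint_Q\sum_l\phi_l\Big[\rho^2\chi'(\rho)\beta_l(u)\operatorname{div}u+\nu\rho\,\mathbb Du:\nabla\big(\chi(\rho)(\nabla\beta_l)(u)\big)\Big].$$
We have $|s\chi'(s)|\le CM^{-2}$, $|\beta|\le2M$, $|\beta'|\le C$ and $|\beta''|\le C/M$. The $L^2(Q)$ bounds on $\sqrt\rho$, $\nabla\sqrt\rho$ and $\sqrt\rho\nabla u$ therefore give
$$|\mathcal M_M(\phi)|\le C_0\|\phi\|_\infty/M,\tag{15}$$
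with $C_0$ independent of $n$ and $M$.

**Now take a diagonal sequence.** Let $(\phi^l)$ be a countable $C^1$-dense family of test functions. For each $n$, choose $\alpha_n$ so that the solution of Lemma 5 with parameters $(n,\alpha_n)$ satisfies (15) up to an error $1/n$, for $\phi=\phi^l$ and all $l,M\le n$. Apply Lemma 6 to this sequence. From now on $(\rho,u,c_i,\psi)$ denotes its limit.

The limit satisfies (15) for all $M$ and $\phi$. Let $M\to\infty$. Both $\nabla p(\rho)$ and $F$ vanish a.e. on the vacuum, and they are integrable by the inequalities proved next. Dominated convergence gives the weak form of (1b) with its initial data. This proves (ii).

### 5.2 Energy and entropy

Mass conservation passes to the limit.

For a.e. $t$, Fatou's lemma applies to the nonkinetic parts of $E_j(t)$. The dissipations are lower semicontinuous by Lemma 6. For the pressure dissipation, first restrict to $a<\rho<1/a$, where it is the squared gradient of a Lipschitz function of $\rho$, and then let $a\to0$.

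For a.e. $t$, we have $\nabla\sqrt{\rho_n}(t)\rightharpoonup\nabla\sqrt\rho(t)$ in $L^2(\Omega)$, and $\sqrt{\rho_n}u_n(t)\rightharpoonup\sqrt\rho u(t)$ in $L^2(\{\rho(t)>0\})$. Both limits vanish on the vacuum. Thus, for $a=u$ and $a=w$,
$$\|\sqrt{\rho_n}a_n\|_2^2=\|\sqrt\rho a\|_2^2+\|\sqrt{\rho_n}a_n-\sqrt\rho a\|_2^2+o(1).$$
Hence (7) implies (i).

The same splitting holds for $\nabla\sqrt{c_{i,n}}$ in the norm $\|\cdot\|_t$ of $L^2((0,t)\times\Omega)$. Keeping these remainders in (7), and using $2\nu\nabla\sqrt\rho=\sqrt\rho(w-u)$, we get
$$\limsup_n\Big(\|\nabla\sqrt{\rho_n}(t)-\nabla\sqrt\rho(t)\|_2^2+\sum_i\|\nabla\sqrt{c_{i,n}}-\nabla\sqrt{c_i}\|_t^2\Big)\le CG(t)\tag{16}$$
for a.e. $t$.

### 5.3 The renormalized equations: end of part (a)

We again drop the index $i$. Let $\operatorname{supp}B\subset(a,1/a)\times[0,K)$ and let $\theta>0$. Choose three smooth nondecreasing functions:

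- $\tau(c)=\int_0^c\chi_0(L^{-1}\ln^+s)\,ds$, with $L$ so large that $\tau(c)=c$ on $[0,K]$ and $|c\tau''|\le\theta$;
- $\chi$, equal to $0$ near $0$ and to $1$ on $[a,\infty)$;
- $r$, equal to $0$ near $0$, equal to the identity on $[a,1/a]$, and constant near $\infty$.

Put $Z=\chi(\rho)\tau(c)$. In the renormalized identity for $Z(\rho_n,c_n)$, the term $\eta Z_\rho\Delta\rho_n$ tends to zero by (8). By Lemma 6, all other terms converge to their expected limits, except possibly
$$\nabla Z_c\cdot\nabla c_n=4\chi(\rho_n)c_n\tau''(c_n)|\nabla\sqrt{c_n}|^2+2\sqrt{c_n}\tau'(c_n)\nabla\chi(\rho_n)\cdot\nabla\sqrt{c_n}.$$
The coefficients here converge boundedly a.e. The differences
$$X_n=\nabla\chi(\rho_n)-\nabla\chi(\rho),\qquad Y_n=\nabla\sqrt{c_n}-\nabla\sqrt c$$
tend weakly to zero in $L^2(Q)$, so only the terms quadratic in $(X_n,Y_n)$ can produce a defect. Therefore $Z(\rho,c)$ satisfies (3) with a finite measure $R_Z$, and
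$$|R_Z|([0,t)\times\Omega)\le\limsup_n\big(C\theta\|Y_n\|_t^2+C_\tau\|X_n\|_t\|Y_n\|_t\big).\tag{17}$$
Neither constant depends on $\chi$, and $C$ does not depend on $\tau$. By the same argument, $r(\rho)$ satisfies (3) with no defect.

Our choices give the identity of functions
$$B(\rho,c)=B\big(r(\rho),Z(\rho,c)\big).$$
Both $r(\rho)$ and $Z$ lie in $L^\infty(Q)\cap L^2H^1$ and vanish for small $\rho$. Writing $Zu=(Z/\rho)\rho u$, we see that $\operatorname{div}(Zu)=u\cdot\nabla Z+Z\operatorname{div}u\in L^1(Q)$, and likewise for $r(\rho)$. Also $Z_cF\in L^2(Q)$.

We may therefore apply Lemma 4 to $y=(r(\rho),Z)$, with $\Phi$ a fixed extension of $B$ in $C_c^\infty(\mathbb R^2)$. By the displayed identity and the ordinary chain rule, the result is (3) for $B$, with
$$|R_B|\le C_B|R_Z|.\tag{18}$$
The measure $R_B$ is determined by (3). So neither $R_B$ nor $C_B$ depends on $\chi$ or $\tau$.

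By (16) and the reverse Fatou lemma,
$$\limsup_n\|Y_n\|_t^2\le CG(t),\qquad\limsup_n\|X_n\|_t^2\le C_\chi\int_0^tG.$$
Inserting this into (17) and (18), and using Young's inequality, gives (4), since $\theta$ is arbitrary. Part (a) is proved.

### 5.4 Part (b)

The function $\sqrt{p'(s)/s}$ is continuous near $0$ and not integrable there. So for every $\sigma>0$ we can choose the cutoff $\chi$ above with
$$0\le\chi'(s)\le\sigma\sqrt{p'(s)/s}.$$
The bound on $\int_0^TD_2$ then gives $\|X_n\|_T\le C\sigma$. By (17) and (18),
$$|R_B|([0,T)\times\Omega)\le C_B(C\theta+C_\tau\sigma).$$
Let $\sigma\to0$ with $\tau$ fixed, and then let $\theta\to0$. This gives $R_B=0$.

### 5.5 Part (c)

The hypothesis implies that of (b). It also gives $s^{-\kappa}\le C(1+H(s))$. Thus $\rho_n^{-1/2}$ is bounded in $L^\infty L^{2\kappa}$, and $\rho>0$ a.e.

The condition $\kappa\ge d/(4-d)$ says that $\frac12+\frac1{2\kappa}\le\frac2d$. By Hölder's inequality, $u_n$ is bounded in $L^2W^{1,d/2}\subset L^2L^d$. Since $u_n\to u$ a.e., we have $u_n\rightharpoonup u$ in $L^2L^d$.

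By Lemma 6, $c_{i,n}\to c_i$ strongly in the dual space $L^2L^{d/(d-1)}$. Hence $c_iu\in L^1(Q)$ and $c_{i,n}u_n\to c_iu$ in distributions. Equation (1c) follows. ∎

The other properties listed in the definition in [1] follow from these bounds. From $\rho_n^{-\kappa/2}\in L^2L^6$ we get $u\in L^rW^{1,s}$, where $\frac1r=\frac12+\frac1{2\kappa}$ and $\frac1s=\frac12+\frac1{6\kappa}$. From $\sqrt{c_i}\in L^2H^1$ we get $c_i\in L^1W^{1,3/2}$ and $\psi\in L^1W^{3,3/2}$. The equations give weakly continuous representatives, for which (i) holds at every $t$ by lower semicontinuity.

## 6. Proof of Theorem 2

### 6.1 The relative entropy

Bars denote quantities formed from the smooth solution. Set
$$U=u-\bar u,\quad V=v-\bar v,\quad W=U+V,\quad\Psi=\psi-\bar\psi,\quad\tilde c_i=c_i-\bar c_i,$$
$$\bar f_i=\bar c_i/\bar\rho,\qquad\bar\mu_i=\ln\bar c_i+z_i\bar\psi,$$
$$\zeta_i=\bar c_i\nabla(c_i/\bar c_i),\qquad\xi_i=F_i-c_i\nabla\bar\mu_i=\zeta_i+z_ic_i\nabla\Psi.$$
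Write $H(\rho|\bar\rho)=H(\rho)-H(\bar\rho)-H'(\bar\rho)(\rho-\bar\rho)$, and similarly $p(\rho|\bar\rho)$. Define
$$\mathfrak e=\tfrac12\rho(|U|^2+|W|^2)+2H(\rho|\bar\rho)+\varepsilon|\nabla\Psi|^2+\sum_i\Big(2h(c_i|\bar c_i)+\frac\nu{A_i}h(c_i|\rho\bar f_i)\Big),$$
$$\mathfrak d=\nu\rho|\nabla U|^2+\sum_i\frac{2A_i|\xi_i|^2+\nu|\zeta_i|^2}{c_i},\qquad\mathcal E=\int\mathfrak e,\qquad\mathcal D=\int\mathfrak d.$$

Fix $a>0$ with $2a\le\bar\rho,\bar c_i\le1/(2a)$. Let $\mathcal N$ be the set where $a\le\rho\le1/a$ and all $c_i\le1/a$. By convexity,
$$|\rho-\bar\rho|^2+\sum_i\tilde c_i^{\,2}\le C\mathfrak e\ \text{ on }\mathcal N,\qquad1+\rho+H(\rho)+\sum_ic_i\le C\mathfrak e\ \text{ off }\mathcal N.\tag{19}$$

For large $L$, put
$$B(\rho,c)=c\,\chi_0(L^{-1}\ln\rho)\,\chi_0(L^{-1}\ln^+c),\qquad\hat c_i=B(\rho,c_i).$$
Then $B=c$ near the values taken on $\mathcal N$. Also $|B_c|\le C$, $|cB_{cc}|\le C/L$ and $B\le C_L\rho$. In this section, $C$ is independent of $L$.

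Where $\hat c_i\ne c_i$, either $|\ln\rho|>L$ or $c_i>e^L$. In each case (19) gives $\min(1,\rho)\le Ce^{-L}\mathfrak e$. Apply (2) with $K=e^{L/2}$ and $b=\min(\bar c_i,\rho\bar f_i)$. This yields
$$0\le c_i-\hat c_i\le C\mathfrak e/L.\tag{20}$$

### 6.2 Negligible terms

We write $X\simeq Y$ if, for a.e. $t$, the integral of $X-Y$ over $[0,t)$ is bounded in absolute value by
$$\frac CL\Big(G(t)+\int_0^t\mathcal D\Big)+C_L\int_0^t(\mathcal E+G).$$
The integral of a time derivative means the increment from the initial datum.

First,
$$\int|\hat c_i-\rho\bar f_i||U|\simeq0,\qquad\int|z_i\tilde c_i\nabla\Psi|\simeq0.\tag{21}$$
On $\mathcal N$, both follow from (19). Off $\mathcal N$, the first integrand is at most $C_L\rho|U|\le C_L\mathfrak e$. The second is at most
$$|\xi_i-\zeta_i|+C|\nabla\Psi|\le C\sqrt{c_i\mathfrak d}+C\mathfrak e\le\mathfrak d/L+C_L\mathfrak e.$$

Second, for every fixed smooth $\phi$,
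$$\frac d{dt}\int\hat c_i\phi\simeq\int\big[c_i(\partial_t\phi+\bar u\cdot\nabla\phi)+\hat c_iU\cdot\nabla\phi-A_iF_i\cdot\nabla\phi\big].\tag{22}$$
To see this, test (3) with $\phi$. The measure is negligible by (4) with $\theta=1/L$. The other errors vanish on $\mathcal N$, and off $\mathcal N$ they are bounded by
$$C_L\Big(c_i+|F_i|+\sqrt\rho|\nabla u|+|\nabla\sqrt\rho|\frac{|F_i|}{\sqrt{c_i}}\Big)+\frac CL\frac{|\nabla c_i||F_i|}{c_i}.$$
There, by (19),
$$1+c_i+|\nabla\sqrt\rho|^2\le C\mathfrak e,\qquad\rho|\nabla u|^2+\frac{|F_i|^2+|\nabla c_i|^2}{c_i}\le C(\mathfrak d+\mathfrak e).$$
Young's inequality now gives (22).

### 6.3 The balance

Define
$$\Lambda_0=\int\rho\big(\tfrac12|\bar u|^2+\tfrac12|\bar w|^2-u\cdot\bar u-w\cdot\bar w\big),\qquad\Lambda_p=\int\big(p(\bar\rho)-\rho H'(\bar\rho)\big),$$
$$\Lambda_1=\int\Big(\tfrac\varepsilon2|\nabla\bar\psi|^2+\sum_i(\bar c_i-\hat c_i\bar\mu_i)\Big),\qquad\Lambda_2=\sum_i\frac\nu{A_i}\int(\rho\bar f_i-\hat c_i\ln\bar f_i),$$
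and $\Lambda=\Lambda_0+2\Lambda_p+2\Lambda_1+\Lambda_2$.

If $\hat c_i$ were replaced by $c_i$, then $E_1+E_2+\Lambda$ would equal $\mathcal E$ up to a constant, by (1d) and conservation of mass. Initially $\hat c_i=c_i$ and $\mathcal E=0$. So (20) and the definition of $G$ give
$$(1-C/L)\,\mathcal E(t)+G(t)\le\Lambda(t)-\Lambda(0)-\int_0^t(D_1+D_2).\tag{23}$$
Identity (14) holds for an entropy solution at a.e. time, because $q(t)\in W^{1,3/2}$ and $\psi(t)\in H^2$. Therefore
$$D_1+D_2=\int\Big(\nu\rho|\nabla u|^2+\nabla p(\rho)\cdot v+\sum_i\frac{2A_i|F_i|^2+\nu F_i\cdot\nabla c_i}{c_i}\Big).\tag{24}$$

**Kinetic terms.** Let $P=\nabla p(\rho)+F$. Testing (1b) with $\bar u$ and (1a) with $|\bar u|^2/2$ gives
$$\frac d{dt}\int\rho\big(\tfrac12|\bar u|^2-u\cdot\bar u\big)=\int\big[-\rho U\cdot(\partial_t\bar u+u\cdot\nabla\bar u)+\nu\rho\,\mathbb Du:\mathbb D\bar u+P\cdot\bar u\big].$$
Insert the equation for $\bar u$. Since $\nu\nabla(\rho/\bar\rho)=(\rho/\bar\rho)V$, integration by parts gives
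$$-\nu\int\frac\rho{\bar\rho}U\cdot\operatorname{div}(\bar\rho\,\mathbb D\bar u)=\nu\int\rho\,\mathbb DU:\mathbb D\bar u+\int\rho U\cdot(\mathbb D\bar u)V.$$
The last term is $O(\mathcal E)$, and $(\mathbb Du+\mathbb DU):\mathbb D\bar u=|\mathbb Du|^2-|\mathbb DU|^2$.

As in (13), equations (1a) and (1b) imply $\partial_t(\rho w)+\operatorname{div}(\rho w\otimes u)+P=\nu\operatorname{div}(\rho\,\mathbb Au)$. The same calculation applies to $w$, with $\mathbb A$ in place of $\mathbb D$. The additional term $\int(\rho/\bar\rho)V\cdot\operatorname{div}(\bar\rho\,\mathbb A\bar u)$ vanishes, because $(\rho/\bar\rho)V$ is a gradient. Adding the two results,
$$\Lambda_0'-\nu\int\rho|\nabla u|^2\simeq-\nu\int\rho|\nabla U|^2+\int\Big[P\cdot(2\bar u+\bar v)+\frac\rho{\bar\rho}\bar P\cdot(2U+V)\Big].\tag{25}$$
We distribute the last integral, and the remaining terms of (23) and (24), into four groups $I_1,\dots,I_4$.

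**Pressure terms.** The two continuity equations give
$$I_1:=\Lambda_p'+\int\Big(\nabla p(\rho)\cdot\bar u+\frac\rho{\bar\rho}\nabla p(\bar\rho)\cdot U\Big)=-\int p(\rho|\bar\rho)\operatorname{div}\bar u\le C\mathcal E,$$
by (19) and $|p|\le C(1+H)$. Next,
$$I_2:=\int\Big(\frac\rho{\bar\rho}\nabla p(\bar\rho)-\nabla p(\rho)\Big)\cdot V=-\frac1\nu\int\rho\Big[p'(\rho)|V|^2+\big(p'(\rho)-p'(\bar\rho)\big)V\cdot\bar v\Big]\le C\mathcal E.$$
On $\mathcal N$ we used $|p'(\rho)-p'(\bar\rho)|\le C|\rho-\bar\rho|$. Off $\mathcal N$ we used Young's inequality and $\rho+\rho p'(\rho)\le C\mathfrak e$.

**First ionic group.** Let
$$I_3:=\Lambda_1'+\int\Big(F\cdot\bar u+\frac\rho{\bar\rho}\bar F\cdot U-\sum_iA_i\frac{|F_i|^2}{c_i}\Big).$$
Put $\bar b_i=\bar u-A_i\nabla\bar\mu_i$, so that $\partial_t\bar c_i+\operatorname{div}(\bar c_i\bar b_i)=0$. By (22) with $\phi=\bar\mu_i$, and by (21),
$$I_3\simeq\sum_i\int\Big(-\tilde c_i\partial_t\bar\mu_i+\xi_i\cdot\bar b_i-A_i\frac{|\xi_i|^2}{c_i}\Big).$$
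Now $\xi_i=\bar c_i\nabla(\tilde c_i/\bar c_i+z_i\Psi)+z_i\tilde c_i\nabla\Psi$. Using (21) again, and then the symmetry of the Poisson operator,
$$\sum_i\int\xi_i\cdot\bar b_i\simeq\sum_i\int\Big(\frac{\tilde c_i}{\bar c_i}+z_i\Psi\Big)\partial_t\bar c_i=\sum_i\int\tilde c_i\partial_t\bar\mu_i.$$
Hence $I_3\simeq-\sum_iA_i\int|\xi_i|^2/c_i$.

**Second ionic group.** Let
$$I_4:=\Lambda_2'+\int\Big(F\cdot\bar v+\frac\rho{\bar\rho}\bar F\cdot V-\nu\sum_iF_i\cdot\frac{\nabla c_i}{c_i}\Big).$$
We have $(\partial_t+\bar u\cdot\nabla)\ln\bar f_i=A_i(\operatorname{div}\bar F_i)/\bar c_i$. So (1a), (21), and (22) with $\phi=\ln\bar f_i$ give
$$\Lambda_2'\simeq\nu\sum_i\int\Big[\bar F_i\cdot\nabla\Big(\frac{c_i}{\bar c_i}-\frac\rho{\bar\rho}\Big)+F_i\cdot\nabla(\ln\bar c_i-\ln\bar\rho)\Big].$$
The density terms cancel in $I_4$, leaving
$$I_4\simeq-\nu\sum_i\int\frac{\xi_i\cdot\zeta_i}{c_i}=-\nu\sum_i\int\Big(\frac{|\zeta_i|^2}{c_i}+z_i\nabla\Psi\cdot\zeta_i\Big).$$
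Since $\zeta_i=\nabla\tilde c_i-\tilde c_i\nabla\ln\bar c_i$, equations (21) and (1d) give $\sum_iz_i\int\nabla\Psi\cdot\zeta_i\simeq\varepsilon\|\Delta\Psi\|_2^2\ge0$.

**Conclusion.** By (24) and (25),
$$\Lambda'-D_1-D_2\simeq-\nu\int\rho|\nabla U|^2+2I_1+I_2+2I_3+I_4.$$
Inserting the four estimates into (23) yields
$$\Big(1-\frac CL\Big)\Big(\mathcal E(t)+G(t)+\int_0^t\mathcal D\Big)\le C_L\int_0^t(\mathcal E+G).$$
Fix $L$ large. Gronwall's lemma gives $\mathcal E=G=0$ a.e. ∎

## 7. Proof of Proposition 3

The solutions are fast jets inside thin, nearly empty tubes. Write $x=(x_1,y)$ with $y\in(\mathbb R/\mathbb Z)^2$. Spatial integrals in this section are in $y$. For large $n$, put $\ell=e^{-n^2}$ and $r=\operatorname{dist}(y,n^{-1}\mathbb Z^2)$.

**Density.** Let $\rho_n=s_n^2$, where $s_n=s_n(r)\in[\ell^5,1]$ is smooth and satisfies:

- $s_n=\ell^3$ for $r\le\ell$, $\ s_n\le\ell^3$ for $r\le3\ell$, and $s_n=\ell^5$ for $2\ell\le r\le3\ell$;
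- $s_n\ge\ell$ for $r\ge4\ell$, and $s_n=1$ for $r\ge\sqrt\ell$;
- $|s_n'|\le C$ for $r\le4\ell$, and $|s_n'|\le C/(n^2r)$ for $r\ge4\ell$.

This is possible because $\ln(\sqrt\ell/(4\ell))\sim n^2/2$. Then $\int|\nabla s_n|^2\le C$, $\int|\ln\rho_n|\to0$, and $\rho_n\to1$ in $L^2$.

**Velocity.** Let $g=g_0(r/\ell)$, where $g_0$ is smooth, takes values in $[0,1]$, equals $1$ on $[0,2]$ and vanishes on $[3,\infty)$. Put $u_n=(U_n(t,y),0,0)$, where
$$\rho_n\partial_tU_n=\tfrac\nu2\operatorname{div}(\rho_n\nabla U_n),\qquad U_n(0)=(n\ell)^{-2}g.$$
The maximum principle and the energy identity give
$$0\le U_n\le(n\ell)^{-2},\qquad\sup_t\int\rho_nU_n^2+\int_0^T\!\!\int\rho_n|\nabla U_n|^2\le C\ell^4/n^2.$$
Hence $\int_{\{r>4\ell\}}U_n\le C\ell$ and $\int U_n\le C$.

Test the equation with $g$. Since $\|\sqrt{\rho_n}\nabla g\|_2\le Cn\ell^5$, we get $\int\rho_nU_ng\ge\pi\ell^6-C\ell^7$. As $\rho_ng\le\ell^6$, it follows that
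$$\int U_n(t)\ge\pi-C\ell\qquad(0\le t\le T).\tag{26}$$

**Ions.** Let $a_n(t,y)$ solve $\partial_ta_n+2\pi\mathrm i\,U_na_n=\Delta a_n$ with $a_n(0)=1$. Then $|a_n|\le1$, and
$$\|a_n(t)\|_2^2+2\int_0^t\|\nabla a_n\|_2^2=1.\tag{27}$$
Put
$$c_{1,n}=2+\operatorname{Re}\big(a_ne^{2\pi\mathrm ix_1-4\pi^2t}\big),\qquad c_{2,n}=4-c_{1,n},\qquad c_{3,n}=4.$$
Then $q=0$ and $F=0$. These fields solve (1), and their initial energy and entropy are uniformly bounded.

**The limit.** The sequence $a_n$ is bounded in $L^2H^1$, and $\partial_ta_n$ in $L^2H^{-2}$. A subsequence therefore converges in $L^2$ to some $a$ with $a(0)=1$.

Suppose that $c_1$ solves the heat equation. Then $a\equiv1$. Along a further subsequence, $a_n(t)\to1$ in $L^2$ for some $t>0$. By (27), $a_n\to1$ in $L^2(0,t;H^1)$.

We use the inequality
$$(n\ell)^{-2}\int_{\{r\le4\ell\}}|\varphi|^2\le C\|\varphi\|_{H^1}^2.$$
To prove it, write in polar coordinates about each lattice point
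$$|\varphi(r,\omega)-\varphi(R,\omega)|^2\le\ln(R/r)\int_r^R|\partial_s\varphi|^2s\,ds.$$
Average over the disc $r\le4\ell$ and over $R\in(\frac1{4n},\frac1{2n})$. Then sum over the $n^2$ lattice points and use $\ln(1/\ell)=n^2$.

It follows that $\int U_n|a_n-1|\le C\|a_n-1\|_{H^1}+C\ell$. Integrating the equation for $a_n$ gives
$$1-\int a_n(t)=2\pi\mathrm i\int_0^t\!\!\int U_na_n=2\pi\mathrm i\int_0^t\!\!\int U_n+o(1).$$
The left side tends to zero, which contradicts (26). ∎

For $p=a\rho^\gamma$, the same fields solve (1) with the external force $\nabla p(\rho_n)$, which tends to zero in $L^\infty L^s$ for every $s<2$. The example concerns weak stability only: the initial entropies do not converge to the entropy of the limit. It does not exclude the existence of defect-free solutions for the $\gamma$-law.

## References

1. D. Bresch, M. Kazakova, C. Tonnelier, *Density dependent viscosity for the Poisson-Nernst-Planck-Compressible Navier-Stokes system*, arXiv:2603.11860.
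2. D. Marroquin, D. Wang, *Global weak solutions for the compressible Poisson-Nernst-Planck-Navier-Stokes system*, arXiv:2401.11306.
3. A. Vasseur, C. Yu, *Existence of global weak solutions for 3D degenerate compressible Navier–Stokes equations*, Invent. Math. 206 (2016).
4. J. Li, Z. Xin, *Global existence of weak solutions to the barotropic compressible Navier–Stokes flows with degenerate viscosities*, arXiv:1504.06826.
5. I. Lacroix-Violet, A. Vasseur, *Global weak solutions to the compressible quantum Navier–Stokes equation and its semi-classical limit*, J. Math. Pures Appl. 114 (2018).
6. D. Bresch, A. Vasseur, C. Yu, *Global existence of entropy-weak solutions to the compressible Navier–Stokes equations with non-linear density dependent viscosities*, arXiv:1905.02701.
7. A. Jüngel, F. Philipp, *Chemotaxis compressible Navier–Stokes equations with density-dependent viscosity modeling vascular network formation*, arXiv:2604.24725.
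8. D. Bresch, B. Desjardins, *On the construction of approximate solutions for the 2D viscous shallow water model and for compressible Navier–Stokes models*, J. Math. Pures Appl. 86 (2006).
9. J. Fischer, *Global existence of renormalized solutions to entropy-dissipating reaction–diffusion systems*, Arch. Ration. Mech. Anal. 218 (2015).
10. J. Fischer, *Weak–strong uniqueness of solutions to entropy-dissipating reaction–diffusion equations*, arXiv:1703.00730.
11. D. Bresch, P. Noble, J.-P. Vila, *Relative entropy for compressible Navier–Stokes equations with density dependent viscosities and applications*, arXiv:1504.06882.
12. D. Cioranescu, F. Murat, *Un terme étrange venu d'ailleurs*, Collège de France Seminar, vol. II, Pitman, 1982.
13. J. Simon, *Compact sets in the space $L^p(0,T;B)$*, Ann. Mat. Pura Appl. 146 (1987).
14. E. Feireisl, A. Novotný, H. Petzeltová, *On the existence of globally defined weak solutions to the Navier–Stokes equations*, J. Math. Fluid Mech. 3 (2001).
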